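\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bpsi}{\boldsymbol\Psi}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ga}{\Gamma_{\!\mathrm E}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\form}{\langle\psi,\Lambda\psi\rangle}
\newcommand{\Lnet}{\Lambda^{\rm net}}

\begin{document}
\title{Exponentially accurate approximation of the Dirichlet to Neumann map
of densely packed perfect conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
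\maketitle

\begin{abstract}
We approximate the Dirichlet to Neumann map of a planar composite whose
perfectly conducting inclusions, of size $R$, are separated by gaps of
thickness at most $\de$. For disks with triangular interstices we give a
closed formula with relative error $O(e^{-\pi^2\sqrt{R/\de}})$, uniformly in
the boundary potential and in the number of inclusions. The exponential rate
is sharp. Exponential accuracy holds also for arbitrary shapes and
interstices, with parameters given by conformal maps. The results refine, and
for some potentials correct, the leading order formula of Borcea, Gorb and
Wang.
\end{abstract}

\section{Introduction}
The Dirichlet to Neumann (DtN) map $\Lambda$ of a conducting body gives the
current through its boundary in terms of the applied potential $\psi$. It is
the data of impedance tomography, and the operator that has to be
preconditioned in substructuring methods. We consider a planar body of size $L$
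and unit conductivity that contains perfectly conducting inclusions of size
$R$. They are separated from each other, and from the boundary $\Gamma$, by
gaps of thickness $\de\ll R$.

Keller \cite{Keller} found that the gap between two equal disks acts to leading
order as a resistor of conductance $\pi\sqrt{R/\de}$. In media without
periodicity this leads to network approximations, justified in \cite{BP} for a
continuum model of high contrast and in \cite{BK} for inclusions. Berlyand and
Novikov \cite{BN} bounded the relative error in the effective conductivity by
$O(\sqrt{\de/R})$. Corrections to Keller's term have been studied for periodic
arrays \cite{MPM,GMNS}.

The DtN map is harder to approximate, since $\psi$ may vary on any scale.
Slowly varying potentials were treated in \cite{BBP}. The work closest to ours
is that of Borcea, Gorb and Wang \cite{BGW}. For a disk of radius $L$ and
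$\psi=\cos k\theta$, their Theorem 3.1 states that $\form$ equals
\begin{equation}\label{eq:BGW}
\bpsi\cdot\Lnet\bpsi+k\pi+\sum_{i}\frac\pi2\sqrt{\frac{2R}{\de_i}}
\left[\sqrt{\frac{2k\de_i}{\pi L}}\,{\rm Li}_{1/2}\big(e^{-2k\de_i/L}\big)
-e^{-2k\sqrt{2R\de_i}/L}\right]
\end{equation}
up to a factor $1+o(1)$. The sum runs over the inclusions next to $\Gamma$,
which lie at angles $\theta_i$ and distances $\de_i$ from it. In
\eqref{eq:BGW}, $\Lnet$ is the DtN matrix of the network with Keller's
conductances, and $\Psi_i=\psi(\theta_i)e^{-k\sqrt{2R\de_i}/L}$. Later work has
dealt with the field between an inclusion and the boundary for given smooth
data \cite{LX,Zhao}, with homogenization by networks \cite{GG}, and with
gradient bounds, surveyed in \cite{DY}. We know of no error estimate for the
map as a whole.

In this paper we approximate $\form$ for all $\psi\in H^{1/2}(\Gamma)$ at once,
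with a relative error smaller than every power of $\de/R$ and independent of
the number of inclusions. The approximation couples a resistor network to a
flat strip of unit width, which represents the boundary layer after a change of
coordinate on $\Gamma$. For disks of any radii with triangular interstices, the
geometry used in the proofs of \cite{BGW}, the conductances and the coordinate
are given by gamma and hypergeometric functions. No other network gives a
better exponential rate. For general shapes and interstices we obtain an
approximation of the same kind, with explicit error constants. We also show
that the interstices, which do not appear in \eqref{eq:BGW}, can affect the
leading order: there are Fourier modes for which \eqref{eq:BGW} is too large
by more than $28$ percent in the limit.

Several of our tools are borrowed. The separation of a boundary layer from the
gaps follows \cite{BGW}. Replacing a long neck by two half infinite ones is
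standard for thin domains and degenerating Riemann surfaces
\cite{Grieser,BMMS}. The conformal map of an interstice is a Schwarz triangle
map with imaginary exponents \cite{IY}. This map and its gamma function phase
also occur in the study of the hyperbolic three-holed sphere \cite{HJ,Firat}.
We derive what we need about them.

Section \ref{sect:form} sets up the problem, section \ref{sect:results}
contains the results, and section \ref{sect:proofs} proves the two theorems.
Section \ref{sect:sum} is a summary. The remaining proofs are in the
appendices.

\section{Formulation}\label{sect:form}
Let $\cD\subset\mathbb C$ be the open disk of radius $L$ centered at the
origin, with boundary $\Gamma$. The inclusions $\cD_1,\dots,\cD_N$ are disjoint
closed disks in $\cD$, of radii $R_i$, and
$\Omega=\cD\setminus\bigcup_i\cD_i$. Other shapes are considered in section
\ref{sect:general}.

\subsection{Variational principle}
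The map $\Lambda$ is the symmetric operator whose quadratic form, for real
$\psi\in H^{1/2}(\Gamma)$, is
\begin{equation}\label{eq:var}
\form=\min\left\{\int_\Omega|\nabla v|^2:\ v\in H^1(\Omega),\ v|_\Gamma=\psi,\
v|_{\partial\cD_i}=U_i,\ \bU\in\mathbb R^N\right\}.
\end{equation}
We shall use that the Dirichlet integral is invariant under conformal maps, and
changes at most by a factor $K$ under $K$-quasiconformal ones.

\subsection{Asymptotic scaling regime}
Let $\cD_0$ be the complement of $\cD$ in the Riemann sphere, and put
$\kappa_0=-1/L$ and $\kappa_i=1/R_i$. For a pair $e=\{i,j\}$ of indices in
$\{0,\dots,N\}$, let $\de_e$ be the distance between $\cD_i$ and $\cD_j$. A
M\"obius map $w_e$ takes the complement of $\cD_i\cup\cD_j$ onto the annulus
$e^{-s_e}<|w|<1$, where
\begin{equation}\label{eq:s}
\cosh s_e=1+(\kappa_i+\kappa_j)\de_e+\tfrac12\kappa_i\kappa_j\de_e^2 .
\end{equation}
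We write $\nu_e=s_e/(2\pi)$. A \emph{cut} for $e$ is an arc that crosses
$\Omega$ from $\cD_i$ to $\cD_j$ and is mapped by $w_e$ to a radial segment. The
shortest segment between the two is an example, if it meets no other inclusion.

The packing is \emph{triangulated} if there is a set $\mathfrak E$ of pairs,
with one cut each, such that the cuts are disjoint and divide $\Omega$ into
Jordan domains bounded by three cuts and arcs of three different circles. We
call these domains \emph{pores}. The pairs containing $0$ are numbered
$\{0,i\}$, $i=1,\dots,N^\Gamma$, counterclockwise, and we assume
$N^\Gamma\ge3$. The other pairs form the set $\mathfrak E^I$. The pore between
$\Gamma$, $\cD_i$ and $\cD_{i+1}$ is $P_i$, with indices taken modulo
$N^\Gamma$.

Let $P$ be one of the two pores next to the cut $e$. The map $w_e$ takes the
third disk that bounds $P$ to a disk in the annulus. Let
$\phi_{e,P}\in(0,2\pi)$ be the angle by which the image of the cut must be
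turned, starting towards $w_e(P)$, to pass through the center of that disk. Our
only smallness assumption is
\begin{equation}\label{eq:H}
\phi_{e,P}\ge M_0\,s_e\qquad\text{for all }e\text{ and }P,
\end{equation}
where $M_0$ is a large absolute constant. In particular $\nu_e\le1/M_0$. In the
usual regime $\de\ll R$ we have $\phi_{e,P}\approx\pi$ and
$s_e=O(\sqrt{\de/R})$, so \eqref{eq:H} holds; see Corollary \ref{cor}. We do
not require that the gaps be comparable, that the radii be comparable, or that
$R_i\ll L$.

\section{Results}\label{sect:results}
We first define the network. Let $\arg\Ga$ be the continuous argument of
Euler's gamma function in the right half plane that vanishes on the real axis.
For a pore $P$ with cuts $e,f,g$ put
\begin{equation}\label{eq:beta}
\beta_{e,P}=2\arg\Ga(1+2\ii\nu_e)-\sum_{\pm,\pm}
\arg\Ga\big(\tfrac12+\ii(\nu_e\pm\nu_f\pm\nu_g)\big),
\end{equation}
where the sum has four terms. If $P$ and $P'$ are the pores next to $e$, the
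conductance of $e$ is
\begin{equation}\label{eq:sigma}
\sigma_e=\ell_{e,P}+\ell_{e,P'},\qquad
\ell_{e,P}=\frac{\phi_{e,P}-\beta_{e,P}}{s_e}.
\end{equation}
We write $\sigma_i=\sigma_{\{0,i\}}$ and
$\sigma_*=\min_{e\in\mathfrak E}\sigma_e$. With $J_e=|U_i-U_j|$ for
$e=\{i,j\}$, the DtN matrix of the network is defined from now on by
\begin{equation}\label{eq:net}
\bpsi\cdot\Lnet\bpsi=\min_{\bU\in\mathbb R^N}\Big\{\sum_{i=1}^{N^\Gamma}
\sigma_i(U_i-\Psi_i)^2+\sum_{e\in\mathfrak E^I}\sigma_eJ_e^2\Big\}.
\end{equation}

Next we define a coordinate $t$ on $\Gamma$. For an ordering $e,f,g$ of the
cuts of a pore $P$, let
\begin{equation}\label{eq:F}
F(z)={}_2F_1\big(\tfrac12+\ii(\nu_e+\nu_f+\nu_g),\,
\tfrac12+\ii(\nu_e+\nu_f-\nu_g);\,1+2\ii\nu_e;\,z\big),
\end{equation}
and define, for $\tau\ge0$ and $x\ge h(0)$,
\begin{equation}\label{eq:h}
h(\tau)=\tau+\int_\tau^\infty\left[1-\Big|F\Big(\frac1{1+e^{\pi u}}\Big)
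\Big|^{-2}\right]du,\qquad \rho(x)=h^{-1}(x)-x .
\end{equation}
Fix $e=\{0,i\}$. Denote by $h_-,\rho_-$ these functions for $P_{i-1}$, and by
$h_+,\rho_+$ those for $P_i$, where in both cases $f$ is the other cut that
ends on $\Gamma$. Normalize $w_e$ so that it maps $\cD$ onto the unit disk and
the cut into the positive axis. Parametrize $\Gamma$ on both sides of the cut
by $x=\ell_{e,P_{i-1}}+s_e^{-1}\arg w_e$. We shall see that the arcs
\[
\Gamma_i=\{h_-(0)\le x\le\sigma_i-h_+(0)\}
\]
partition $\Gamma$. Put $t_0=0$, $t_i=\sigma_1+\dots+\sigma_i$ and
$T=t_{N^\Gamma}$. On $\Gamma_i$ we let $t$ be the increasing affine function of
\begin{equation}\label{eq:t}
\tilde t=x+\rho_-(x)-\rho_+(\sigma_i-x)
\end{equation}
that runs from $t_{i-1}$ to $t_i$. This identifies $\Gamma$ with
$\mathbb R/T\mathbb Z$.

\subsection{General boundary potentials}
We regard $\psi$ as a $T$-periodic function of $t$, with Fourier series
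$\sum_n\hat\psi_ne^{\ii\omega_nt}$, where $\omega_n=2\pi n/T$. It excites the
network through the averages
\begin{equation}\label{eq:Psi}
\Psi_i=\frac1{2\sigma_i}\int_{\mathbb R}\psi(t)\left[\tanh\frac{\pi(t-t_{i-1})}2
-\tanh\frac{\pi(t-t_i)}2\right]dt .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $M_0$ and $C$ such that, for every triangulated
packing that satisfies \eqref{eq:H} and every $\psi\in H^{1/2}(\Gamma)$,
\begin{equation}\label{eq:main}
\big|\form-\cQ(\psi)\big|\le Ce^{-\pi\sigma_*}\,\cQ(\psi),
\end{equation}
where, with $\omega\coth\omega=1$ at $\omega=0$,
\begin{equation}\label{eq:Q}
\cQ(\psi)=\bpsi\cdot\Lnet\bpsi+T\sum_{n\in\mathbb Z}\omega_n\coth(\omega_n)\,
|\hat\psi_n|^2-\sum_{i=1}^{N^\Gamma}\sigma_i\Psi_i^2 .
\end{equation}
\end{theorem}

The first term in \eqref{eq:Q} is due to the network. The second is the
Dirichlet integral in a strip of unit width, with potential $\psi$ on one side
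and the other side grounded. The third removes from it the part already counted
in the network. Since \eqref{eq:main} holds for all $\psi$, the operator
defined by $\cQ$ is a preconditioner for $\Lambda$ with condition number
$1+O(e^{-\pi\sigma_*})$.

In terms of radii and distances the theorem reads as follows. For a pore
bounded by $\cD_i,\cD_j,\cD_k$, put
$\kappa_P=(\kappa_i\kappa_j+\kappa_j\kappa_k+\kappa_k\kappa_i)^{1/2}$.

\begin{corollary}\label{cor}
Let the packing be triangulated by shortest segments, of lengths
$\de_e\le\de$. Suppose that $R\le R_i\le KR$ for all $i$, that $R_i\le L/3$ for
$i\le N^\Gamma$, and that no pore touches more than half of $\Gamma$. If
$\de/R$ is small enough, depending only on $K$, then \eqref{eq:H} holds and
\[
\form=\cQ(\psi)\left[1+O\big(e^{-\pi^2\sqrt{R/\de}}\big)\right].
\]
Moreover, for $e=\{i,j\}$ with adjacent pores $P,P'$,
\begin{equation}\label{eq:expand}
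\sigma_e=\pi\sqrt{\frac2{(\kappa_i+\kappa_j)\de_e}}-\frac{8\ln2}\pi
-\frac{\kappa_P+\kappa_{P'}}{\kappa_i+\kappa_j}+O\big(\sqrt{\de/R}\big).
\end{equation}
The implied constants depend only on $K$.
\end{corollary}

The first term of \eqref{eq:expand} is Keller's conductance, used in
\cite{BGW}. The next result shows that the constant $\pi$ in the exponent of
\eqref{eq:main} cannot be increased, whichever network is used.

\begin{proposition}\label{prop:sharp}
There are $c>0$ and packings as in Corollary \ref{cor}, with $N=3$ and
$\sigma_*\to\infty$, that have the following property. Let $\cQ'$ be obtained
from \eqref{eq:Q} by replacing $\Lnet$ with any symmetric matrix. If
$|\form-\cQ'(\psi)|\le\eta\form$ for all $\psi$, then
$\eta\ge c\,\sigma_*^{-1/2}e^{-\pi\sigma_*}$.
\end{proposition}

\subsection{A single Fourier mode}
Away from the ends of $\Gamma_i$, the measure $dt$ is close to
\begin{equation}\label{eq:poisson}
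dx=\frac1{s_e}\,\frac{L^2-|p_i|^2}{|Le^{\ii\theta}-p_i|^2}\,d\theta,\qquad
e=\{0,i\},\quad p_i=w_e^{-1}(0).
\end{equation}
This is a multiple of the harmonic measure of $\cD$ at a point of depth about
$\sqrt{2R\de_i}$, which explains the damping of $\Psi_i$ found in \cite{BGW}.
Near the ends of $\Gamma_i$ the coordinate depends on the pores. Their effect
is of order one per inclusion. Such terms are neglected in \cite{BGW} by
assuming that, for $kR/L\lesssim1$, the potential drop across the boundary gaps
is of order one. This need not be so.

\begin{proposition}\label{prop:mode}
Place $k$ equal disks along $\Gamma$, centered at the angles $2\pi i/k$, each
at distance $\de$ from $\Gamma$ and from its two neighbors. Let any further
inclusions lie inside the polygon of their centers. For $\psi=\cos k\theta$,
\[
\limsup_{k\to\infty}\ \limsup_{\de\to0}\ \frac{\form}k<14.2 .
\]
In the same limit, \eqref{eq:BGW} divided by $k$ tends to
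$\pi+2\pi^2+\pi\zeta(1/2)>18.2$.
\end{proposition}

Here $\de\ll R\ll L$. Thus \eqref{eq:BGW} does not give the leading order for
every $k$, and Theorem \ref{thm:main} provides a formula that does.

\subsection{Generalization to arbitrary shapes and pores}\label{sect:general}
Now let $\Gamma$ and the $\partial\cD_i$ be any smooth Jordan curves. A
\emph{gap} $\Pi_e$ of length $\lambda_e$ is a smoothly and conformally embedded
rectangle $[0,\lambda_e]\times[0,1]$ in $\overline\Omega$. Its horizontal sides
lie on two different inclusions $\cD_i,\cD_j$, $i,j\ge1$, and the rest lies in
$\Omega$. We again write $J_e=|U_i-U_j|$. The region between two graphs at
vertical distance $d(x)$ has conformal length at least $\int dx/d(x)$. Hence
inclusions that are smooth on the scale $R$ and at distance $\de\ll R$ have a
gap with $\lambda_e\gtrsim\sqrt{R/\de}$.

Take any family of disjoint gaps whose union with the inclusions is connected,
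and let $\lambda_*=\min\lambda_e$. The perforated domain
$\Omega_p=\Omega\setminus\bigcup\Pi_e$ then consists of a doubly connected
boundary layer $\cB$ and of simply connected pieces. At each of the two
vertical sides of each gap we attach to $\Omega_p$ a separate half strip
$S_\alpha=[0,\infty)\times[0,1]$, using the coordinates of the rectangle. We
call the resulting surface $\widehat\Omega$ the \emph{completed domain}.

Add to each $S_\alpha$ a point at infinity, with chart $e^{-\pi(x+\ii y)}$. Map
each simply connected component of $\widehat\Omega$ conformally onto the unit
disk. Map the completed layer $\widehat\cB$ onto a cylinder
\[
Z_T=\{t+\ii y:\ t\in\mathbb R/T\mathbb Z,\ 0<y<1\},
\]
with $\Gamma$ going to $y=0$. In the present setting this defines $T$ and the
coordinate $t$ on $\Gamma$. If $z$ denotes these maps, then by reflection there
are boundary points $z_\alpha$ and numbers $r_\alpha>0$ with
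\[
|z-z_\alpha|=r_\alpha e^{-\pi x}\,[1+O(e^{-\pi x})]\qquad\text{in }S_\alpha .
\]
Define a matrix $G$, vanishing between different components, by
\begin{align*}
G_{\alpha\beta}&=-\tfrac1\pi\ln|z_\alpha-z_\beta|,&
G_{\alpha\alpha}&=-\tfrac1\pi\ln r_\alpha&&\text{in a disk},\\
G_{\alpha\beta}&=\sum_{n\in\mathbb Z}G_0(z_\alpha-z_\beta+nT),&
G_{\alpha\alpha}&=-\tfrac1\pi\ln(\pi r_\alpha)+\sum_{n\ne0}G_0(nT)&&
\text{in }Z_T,
\end{align*}
where $\alpha\neq\beta$ and $G_0(t)=-\frac1\pi\ln(1-e^{-\pi|t|})$.

A vector $\bU$ defines a step function on the boundary of each disk, and a step
function $U(t)$ on the side $y=1$ of $Z_T$. Let $J_\alpha$ be the jump at
$z_\alpha$, taken counterclockwise in a disk and for increasing $t$ in $Z_T$.
Let $\sA$ and $\sB$ be the Fourier multipliers in $t$ with symbols
$\omega\coth\omega$ and $\omega/\sinh\omega$. Put
\begin{equation}\label{eq:Qhat}
\widehat\cQ(\psi,\bU)=\int_0^T\big(\psi\,\sA\psi-2U\,\sB\psi+U^2\big)\,dt
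+\sum_e\lambda_eJ_e^2+\sum_{\alpha,\beta}G_{\alpha\beta}J_\alpha J_\beta .
\end{equation}

\begin{theorem}\label{thm:general}
For every $\psi\in H^{1/2}(\Gamma)$,
\[
\tanh\Big(\frac{\pi\lambda_*}2\Big)\min_{\bU}\widehat\cQ(\psi,\bU)\le\form\le
\coth\Big(\frac{\pi\lambda_*}2\Big)\min_{\bU}\widehat\cQ(\psi,\bU).
\]
\end{theorem}

There is no restriction here on the number, size or shape of the inclusions, on
their distance to $\Gamma$, or on the size of the pores.

\section{Method of proof}\label{sect:proofs}
Every error is bounded by a small multiple of the energy in the region where it
is made. This is why the estimates do not depend on $\psi$ or $N$. In sections
\ref{sect:gaps} and \ref{sect:completed} we replace the gaps by half strips and
solve the resulting problem exactly, which proves Theorem \ref{thm:general}. In
sections \ref{sect:pores} and \ref{sect:layer} we compute the parameters for
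disks. Theorem \ref{thm:main} follows in section \ref{sect:estimate}.

\subsection{Energy in the gaps}\label{sect:gaps}
In a gap or a half strip, let $v_0$ be the linear function of $y$ that takes
the values $U_i,U_j$ of the two horizontal sides. For functions $v$ on
$\widehat\Omega$ with boundary values $\psi$ and $\bU$, define
\begin{equation}\label{eq:W}
W(v)=\int_{\Omega_p}|\nabla v|^2+\sum_e\lambda_eJ_e^2
+\sum_\alpha\int_{S_\alpha}|\nabla(v-v_0)|^2 .
\end{equation}

\begin{lemma}\label{lem:gap}
With the minimum taken over $v$ and $\bU$,
\[
\tanh(\pi\lambda_*/2)\min W\le\form\le\coth(\pi\lambda_*/2)\min W .
\]
\end{lemma}

\begin{proof}
Fix $\bU$ and the restriction of $v$ to $\Omega_p$. Let
$\sum a_n\sin n\pi y$ and $\sum b_n\sin n\pi y$ be the traces of $v-v_0$ on the
two vertical sides of $\Pi_e$. Since $v-v_0$ vanishes on the horizontal sides,
its gradient is orthogonal to $\nabla v_0$. By separation of variables, the
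least Dirichlet integral in $\Pi_e$ is
\begin{equation}\label{eq:rect}
\lambda_eJ_e^2+\sum_{n\ge1}\frac{n\pi}4\left[(a_n+b_n)^2\tanh\frac{n\pi\lambda_e}2
+(a_n-b_n)^2\coth\frac{n\pi\lambda_e}2\right].
\end{equation}
The least contribution to $W$ of $e$ and its two half strips is
$\lambda_eJ_e^2+\sum_n\frac{n\pi}2(a_n^2+b_n^2)$. This is \eqref{eq:rect} with
$\tanh$ and $\coth$ replaced by one. All terms are nonnegative, so the claim
follows by summing over $e$, adding the integral over $\Omega_p$ and
minimizing.
\end{proof}

\subsection{Energy in the completed domain}\label{sect:completed}
The next lemma uses only that the surface is a union of disks and a cylinder,
with disjoint conformally embedded half strips. Together with Lemma
\ref{lem:gap}, it proves Theorem \ref{thm:general}.

\begin{lemma}\label{lem:exact}
For given $\psi$ and $\bU$ we have $\min_vW(v)=\widehat\cQ(\psi,\bU)$.
\end{lemma}

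\begin{proof}
Let $u$ be the Poisson integral of the boundary data. In $S_\alpha$ the
function $u-v_0$ is bounded, harmonic and zero on the sides, so it decays
exponentially with its gradient. The first variation of $W$ vanishes at $u$,
because $u$ is harmonic and $\nabla v_0$ is orthogonal to the gradients of
variations. Hence $u$ is the minimizer. If $\widehat\Omega_X$ is obtained by
truncating the half strips at $x=X$, the same orthogonality gives
\begin{equation}\label{eq:ren}
W(u)=\sum_e\lambda_eJ_e^2+\lim_{X\to\infty}\Big[\int_{\widehat\Omega_X}
|\nabla u|^2-X\sum_\alpha J_\alpha^2\Big].
\end{equation}

In a disk $\sum J_\beta=0$, and the harmonic conjugate of $u$ is, up to sign,
$u^*=-\frac1\pi\sum_\beta J_\beta\ln|z-z_\beta|$. Its normal derivative
vanishes on the circle away from the $z_\beta$. In $S_\alpha$ we have
\[
u^*=J_\alpha x+\sum_\beta G_{\alpha\beta}J_\beta+O(e^{-\pi x}),\qquad
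\partial_xu^*=J_\alpha+O(e^{-\pi x}).
\]
By Green's formula for $u^*$, the disk contributes
$\sum G_{\alpha\beta}J_\alpha J_\beta$ to the limit in \eqref{eq:ren}.

In $Z_T$ write $u=u_1+u_2$, where $u_1$ has the data $\psi$ and $0$ on $y=0$
and $y=1$, and $u_2$ has the data $0$ and $U$. Fourier series give
$\partial_yu_1=-\sB\psi$ on $y=1$, and
\[
\int_{Z_T}|\nabla u_1|^2=\int_0^T\psi\,\sA\psi\,dt,\qquad
\int_{Z_T}\nabla u_1\cdot\nabla u_2=-\int_0^TU\,\sB\psi\,dt .
\]
The Fourier transform of $G_0(t)=\sum_{n\ge1}e^{-n\pi|t|}/(n\pi)$ is
$\sum_{n\ge1}2/(\omega^2+n^2\pi^2)=(\omega\coth\omega-1)/\omega^2$. Therefore,
on $y=1$ and away from the jumps,
\[
\partial_yu_2=\sA U=U-V',\qquad
V(t)=\sum_\beta J_\beta\sum_{n\in\mathbb Z}G_0(t-\operatorname{Re}z_\beta+nT).
\]
Apply Green's formula to $u_2$ in the truncated cylinder. The sections $x=X$
contribute $o(1)$. At both endpoints of the interval removed around $z_\alpha$
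we have $V=J_\alpha X+\sum_\beta G_{\alpha\beta}J_\beta+o(1)$. So the integral
of $U(U-V')$ over the remaining intervals is
\[
\int_0^TU^2dt+X\sum_\alpha J_\alpha^2+\sum_{\alpha,\beta}G_{\alpha\beta}
J_\alpha J_\beta+o(1).
\]
Substitution in \eqref{eq:ren} gives \eqref{eq:Qhat}.
\end{proof}

\subsection{The pores}\label{sect:pores}
We return to a triangulated packing of disks. Near the cut $e$, the function
$\pm\ii s_e^{-1}\log w_e$ maps $\Omega$ to a horizontal strip of unit width and
the cut to a vertical segment. Using these coordinates, we attach a half strip
to each of the three cuts of a pore $P$, and call the result $\widehat P$. Let
$z$ map $\widehat P$ conformally onto the upper or lower half plane, sending
the ends $e,f,g$ to $0,1,\infty$. With $F$ as in \eqref{eq:F}, and $F^*$
obtained from it by changing the sign of $\nu_e$, put
\begin{equation}\label{eq:q}
q(z)=z\exp\Big(\frac1{2\ii\nu_e}\log\frac{F(z)}{F^*(z)}\Big),\qquad
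x_{e,P}=-\frac1\pi\ln|q| .
\end{equation}

\begin{lemma}\label{lem:pore}
Let $x_0$ be a sufficiently large absolute constant, and let $M_0$ be large
enough in terms of $x_0$. Then the following hold.
\begin{enumerate}
\item[(i)] The function $q$ is real on the real axis near $0$. It has an
inverse $z=q+O(q^2)$ on a disk of absolute radius, with an absolute implied
constant. This disk contains $|q|\le e^{-\pi x_0}$, where $|z|<1/10$.
\item[(ii)] In this neighborhood of $0$, and along $0<z<1$, $w_e$ is a constant
multiple of $q^{\pm2\ii\nu_e}$. The cut $e$ is the curve
$x_{e,P}=\ell_{e,P}$, and $\ell_{e,P}>x_0+1$.
\item[(iii)] At $z=1/(1+e^{\pi\tau})$, $\tau\ge0$, we have $x_{e,P}=h(\tau)$ and
$1\le|F(z)|^2\le2$.
\end{enumerate}
\end{lemma}

The proof is in appendix \ref{ap:pore}. By (i), the three sets
$\{x_{e,P}\ge x_0\}$ are disjoint half strips in $\widehat P$. By (ii), the
coordinates of the two pores next to a cut continue across it and satisfy
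$x_{e,P}+x_{e,P'}=\sigma_e$. Thus
\begin{equation}\label{eq:Pi}
\Pi_e=\{x_0\le x_{e,P}\le\sigma_e-x_0\},\qquad e\in\mathfrak E,
\end{equation}
are disjoint conformal rectangles in $\overline\Omega$, of lengths
$\lambda_e=\sigma_e-2x_0$. We take those with $e\in\mathfrak E^I$ as the gaps.
The components of $\widehat\Omega$ are then the surfaces $\widehat P$ of the
interior pores, and the layer $\widehat\cB$. The latter consists of the pores
$P_i$ joined along the cuts $\{0,i\}$, with a half strip attached to each cut
$\{i,i+1\}$.

For an interior pore, the jumps at the three ends satisfy $J_1+J_2+J_3=0$.
Hence $2J_1J_2=J_3^2-J_1^2-J_2^2$, and similarly for the other products. After
this substitution, the coefficient of $J_1^2$ in
$\sum G_{\alpha\beta}J_\alpha J_\beta$ is
\[
-\frac1\pi\ln\frac{r_1|z_2-z_3|}{|z_1-z_2||z_1-z_3|}.
\]
The fraction is the value that $r_1$ takes after the M\"obius map sending
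$z_1,z_2,z_3$ to $0,1,\infty$. By (i) it equals $e^{-\pi x_0}$. Therefore
\begin{equation}\label{eq:Gpore}
\sum_{\alpha,\beta}G_{\alpha\beta}J_\alpha J_\beta=x_0\sum_\alpha J_\alpha^2
\qquad\text{in each interior pore}.
\end{equation}

\subsection{Boundary layer analysis}\label{sect:layer}
Let $t$ and $T$ be the explicit quantities defined at the start of section
\ref{sect:results}, and put $\ep_\Gamma=\max_ie^{-\pi\sigma_i}$.

\begin{lemma}\label{lem:layer}
There is a $(1+C\ep_\Gamma)$-quasiconformal map of $\widehat\cB$ onto $Z_T$
that equals $t$ on $\Gamma$ and is conformal in the half strips. It sends the
end that belongs to $P_i$ to $z_\alpha=t_i+\ii$, with
$r_\alpha=e^{-\pi x_0}/\pi$.
\end{lemma}

\begin{proof}
Order the cuts of $P_i$ as $\{0,i\}$, $\{0,i+1\}$, $\{i,i+1\}$. Then $z$ maps
$\widehat P_i$ onto the upper half plane, and
\[
\tau_i=\frac1\pi\log\frac z{1-z}
\]
maps it onto the strip $0<\operatorname{Im}\tau<1$. The side on $\Gamma$ goes
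to the real axis. In the third half strip $|z|>10$ and
$\tau_i=\ii+1/(\pi z)+O(z^{-2})$. So its image lies in
$\operatorname{Im}\tau>1/2$ and has the stated value of $r_\alpha$. The point
$z=1/2$, where $\tau_i=0$, is outside the three half strips, and thus lies on
$\Gamma\cap\partial P_i$. By Lemma \ref{lem:pore}(iii), $\Gamma_i$ is the arc
between these points of $P_{i-1}$ and $P_i$. Hence the $\Gamma_i$ partition
$\Gamma$.

In $\Pi_{\{0,i\}}$ use the conformal coordinate $\xi=x+\ii y$, where
$x=x_{\{0,i\},P_{i-1}}$ and $y=0$ on $\Gamma$. By (ii), this $x$ is the
parameter in \eqref{eq:t}. By (iii),
\[
\rho(x)=\frac1\pi\ln\frac{q\,(1-z)}z\qquad\text{at }q=e^{-\pi x}.
\]
By (i), the functions $\rho_\pm$ therefore extend to
$\operatorname{Re}\xi\ge x_0$ as real power series in $e^{-\pi\xi}$. They are
real when $\operatorname{Im}\xi$ is an integer, and
\begin{equation}\label{eq:rho}
|\rho_\pm(\xi)|+|\rho_\pm'(\xi)|\le C_1e^{-\pi\operatorname{Re}\xi},
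\end{equation}
with $C_1$ independent of $x_0$. By analytic continuation from $y=0$, the
continuations of $\tau_{i-1}$ and $\tau_i$ to $\Pi_{\{0,i\}}$ satisfy
\[
t_{i-1}+\tau_{i-1}=t_{i-1}+\xi+\rho_-(\xi),\qquad
t_i+\tau_i=t_{i-1}+\xi-\rho_+(\sigma_i-\xi).
\]

Let $\chi(x)$ be smooth, equal to $0$ for $x\le x_0$ and to $1$ for
$x\ge x_0+1$, with $0\le\chi'\le2$. In $\Pi_{\{0,i\}}$ define
\begin{equation}\label{eq:Phi}
\Phi=t_{i-1}+\xi+\chi(\sigma_i-x)\,\rho_-(\xi)-\chi(x)\,\rho_+(\sigma_i-\xi).
\end{equation}
In the part of $\widehat\cB$ between $\Pi_{\{0,i\}}$ and $\Pi_{\{0,i+1\}}$ put
$\Phi=t_i+\tau_i$. The definitions match, and give a smooth map into
$\mathbb C/T\mathbb Z$. Each correction in \eqref{eq:Phi} is cut off only at
the far end of the rectangle, so \eqref{eq:rho} gives
$|\bar\partial\Phi|\le C\ep_\Gamma$. It also gives $|\partial\Phi-1|\le1/4$
once $x_0$ is fixed large enough. For large $M_0$, the map $\Phi$ is thus an
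orientation preserving local diffeomorphism with dilatation at most
$1+C\ep_\Gamma$. It maps the two boundary curves of $\widehat\cB$ onto $y=0$
and $y=1$, each with degree one. Counting preimages by the degree shows that it
is a homeomorphism onto $Z_T$.

It remains to adjust the boundary values. Formula \eqref{eq:Phi} holds on all
of $\Gamma_i$. By \eqref{eq:rho}, $\Phi-t_{i-1}-\tilde t$ and its derivative in
$x$ are $O(\ep_\Gamma)$ there. Since $\Phi$ runs exactly from $t_{i-1}$ to
$t_i$, the same is true of $\Phi-t$. Here we use that
$1\le d\tilde t/dx\le3$, which follows from $\rho'=|F|^2-1$ and (iii). Hence
$t=\Phi+H(\Phi)$ on $\Gamma$, where $H$ is periodic and Lipschitz with
$|H|+|H'|\le C\ep_\Gamma$. Compose $\Phi$ with
\[
(t,y)\mapsto\big(t+\max(0,1-2y)\,H(t),\ y\big).
\]
This map is $(1+C\ep_\Gamma)$-bi-Lipschitz and is the identity for $y\ge1/2$,
so the composition has the required properties.
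\end{proof}

\subsection{The energy estimate}\label{sect:estimate}
Transport $\widehat\cB$ and its half strips to $Z_T$ by Lemma \ref{lem:layer},
and let $W^\flat$ be the functional \eqref{eq:W} of the new surface. Only the
first term of \eqref{eq:W} changes, so $W=[1+O(\ep_\Gamma)]W^\flat$. Since
$\lambda_e=\sigma_e-2x_0$, Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:flat}
\form=[1+O(e^{-\pi\sigma_*})]\min W^\flat .
\end{equation}

We evaluate the minimum by Lemma \ref{lem:exact}. In the cylinder,
$-\frac1\pi\ln(\pi r_\alpha)=x_0$. Consecutive points $z_\alpha$ are at
distances $\sigma_i$, so the terms of $G$ that involve $G_0$ form a nonnegative
symmetric matrix with row sums $O(\ep_\Gamma)$. Its norm is then
$O(\ep_\Gamma)$. Together with \eqref{eq:Gpore}, and since each gap has two
ends, this gives
\[
\sum_e\lambda_eJ_e^2+\sum_{\alpha,\beta}G_{\alpha\beta}J_\alpha J_\beta
=[1+O(\ep_\Gamma)]\sum_{e\in\mathfrak E^I}\sigma_eJ_e^2 .
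\]
The operator $\sB$ is convolution with
$\frac\pi4\operatorname{sech}^2(\pi t/2)$. Thus \eqref{eq:Psi} says that
$\Psi_i$ is the mean of $\sB\psi$ over $(t_{i-1},t_i)$. On this interval
$U(t)=U_i$, and so
\[
\int_0^T\big(\psi\,\sA\psi-2U\,\sB\psi+U^2\big)dt=\int_0^T\psi\,\sA\psi\,dt
-\sum_i\sigma_i\Psi_i^2+\sum_i\sigma_i(U_i-\Psi_i)^2 .
\]
This expression is nonnegative, because $\sA\ge1\ge\sB^2$. We add the last two
displays and minimize over $\bU$, to obtain
$\min W^\flat=[1+O(\ep_\Gamma)]\cQ(\psi)$. With \eqref{eq:flat}, this proves
Theorem \ref{thm:main}. \qed

\section{Summary}\label{sect:sum}
Up to an exponentially small relative error, a planar composite with densely
packed perfect conductors has the DtN map of a network coupled to a flat strip.
The estimate is uniform in the boundary potential and in the number of
inclusions. For triangulated packings of disks every parameter is explicit and
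depends only on adjacent circles. The error is then $O(e^{-\pi\sigma_*})$, where
$\sigma_*$ is the smallest conductance, and the exponent is sharp. For other
shapes and pores the parameters are defined by conformal maps, for which we have
no closed form. The method relies on conformal invariance and on constant
potentials in the inclusions. It does not cover three dimensions or finite
contrast.

\appendix
\section{Proof of Lemma \ref{lem:pore}}\label{ap:pore}
\emph{Uniform bounds.} Write $\nu=(\nu_e,\nu_f,\nu_g)$, which is small by
\eqref{eq:H}. For $\nu=0$, the Taylor coefficients of $F-1$ lie in $(0,1/4]$
and the first equals $1/4$. Thus $|F-1|\le3/4$ for $|z|\le3/4$, and on
$[0,1/2]$ we have $F^2\le25/16$ and $(F^2-1)/z\ge1/2$. By continuity,
$1\le|F|^2\le2$ on $[0,1/2]$ for small $\nu$. The function $\log(F/F^*)$ is
jointly holomorphic in $z$ and $\nu$, and vanishes when $z=0$ or $\nu_e=0$.
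Hence $\log(q/z)=O(z)$ uniformly for $|z|\le2/3$ and small $\nu$. This gives
(i), apart from the reality of $q$, which is shown below.

The function $\beta_{e,P}$ is odd in $\nu_e$ and even in $\nu_f$ and $\nu_g$.
The logarithmic derivatives of $\Ga$ at $1$ and $1/2$ differ by $2\ln2$.
Therefore
\begin{equation}\label{eq:betasmall}
\frac{\beta_{e,P}}{s_e}=\frac{4\ln2}\pi+O(|\nu|^2)\in\big(\tfrac12,1\big),
\end{equation}
and $\ell_{e,P}\ge M_0-1>x_0+1$.

\medskip\noindent
\emph{The differential equation.} After a reflection of the packing, we may
assume that $z$ maps onto the upper half plane. The inclusion of $P$ in the
Riemann sphere continues to a locally injective meromorphic function $p(z)$ on
$\widehat P$, which wraps each half strip around the corresponding annulus. It
maps each of the three real intervals into a circle, and is locally injective
there too. By reflection, its Schwarzian derivative $\mathcal S$ is holomorphic
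in $\mathbb C\setminus\{0,1\}$ and real on the real axis.

The chart $e^{-\pi(x+\ii y)}$ of the half strip $e$ is a holomorphic function
of $z$ with a simple zero at $0$. So $w_e\circ p$, which we denote simply by
$w_e$, is $z^{\pm2\ii\nu_e}$ times a nonvanishing holomorphic function near
$0$. It follows that $\mathcal S=(1+4\nu_e^2)/(2z^2)+O(1/z)$, and similarly at
$1$ and $\infty$. Thus $p$ is a quotient of solutions of
$Y''+\frac12\mathcal SY=0$. This is a Riemann equation whose solutions behave
like $z^{1/2\pm\ii\nu_e}$, $(1-z)^{1/2\pm\ii\nu_f}$ and $z^{1/2\pm\ii\nu_g}$ at
its three singular points. Its normalized Frobenius solutions at $0$ are
\[
Y=z^{1/2+\ii\nu_e}(1-z)^{1/2+\ii\nu_f}F,\qquad
Y^*=z^{1/2-\ii\nu_e}(1-z)^{1/2+\ii\nu_f}F^* .
\]
The equation is real, so $Y^*=\overline Y$ on $(0,1)$. Since
$Y/Y^*=q^{2\ii\nu_e}$, the function $q$ is real there. The Wronskian
$Y'Y^*-YY^{*\prime}$ equals $2\ii\nu_e$, whence
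\begin{equation}\label{eq:wronskian}
(\ln q)'=\frac1{z(1-z)|F(z)|^2},\qquad 0<z<1 .
\end{equation}
For $z=1/(1+e^{\pi\tau})$ this reads $dx_{e,P}/d\tau=|F|^{-2}$. Also
$x_{e,P}-\tau\to0$ as $\tau\to\infty$. This proves (iii).

The function $w_e$ is a M\"obius function of $Y/Y^*$. When $z$ goes around $0$,
both are multiplied by constants different from one. So the M\"obius map
preserves $\{0,\infty\}$, and $w_e$ is a multiple of $(Y/Y^*)^{\pm1}$. Choose
$w_e$ so that the circle common to $e$ and $f$ goes to the unit circle. Then
$\arg w_e$ increases along $(0,1)$, because the domain lies to the left. After
a rotation we therefore have
\[
w_e=Y/Y^*,\qquad \arg w_e=-s_e\,x_{e,P}.
\]
In particular $q$ is a constant multiple of the chart of the half strip, and the
cut is a curve $x_{e,P}=x_c$. It remains to show that $x_c=\ell_{e,P}$.

\medskip\noindent
\emph{The position of the cut.} Let $Y_1$ and $Y_1^*$ be the normalized
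Frobenius solutions at $1$, with exponents $\frac12+\ii\nu_f$ and
$\frac12-\ii\nu_f$. Gauss's connection formula \cite[\S15.10]{DLMF} gives
$Y=c_1Y_1+c_2Y_1^*$, with
\[
c_1=\frac{\Ga(1+2\ii\nu_e)\Ga(-2\ii\nu_f)}
{\prod_\pm\Ga(\frac12+\ii(\nu_e-\nu_f\pm\nu_g))},\qquad
c_2=\frac{\Ga(1+2\ii\nu_e)\Ga(2\ii\nu_f)}
{\prod_\pm\Ga(\frac12+\ii(\nu_e+\nu_f\pm\nu_g))}.
\]
By conjugation, $Y^*=\bar c_2Y_1+\bar c_1Y_1^*$. As above, $w_f$ is a multiple
of $(Y_1/Y_1^*)^{\pm1}$. In the plane of $w_e$, its zero and its pole are
therefore the points $c_2/\bar c_1$ and $c_1/\bar c_2$. Both have the argument
$\arg(c_1c_2)=\beta_{e,P}$ modulo $2\pi$. They are symmetric with respect to
both the unit circle and the image of the third circle, so they lie on the ray
through the center of the latter. The argument of $w_e$ increases from the cut
into $P$. Thus $-s_ex_c+\phi_{e,P}=\beta_{e,P}$ modulo $2\pi$, that is,
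\[
x_c=\ell_{e,P}+2\pi m/s_e,\qquad m\in\mathbb Z .
\]

The attached half strip and its reflection form the disk
$|q|<e^{-\pi x_c}$. On it $z(q)$ is univalent, has derivative one at the origin
and omits $1$ and $\infty$. Koebe's quarter theorem gives
$x_c\ge-\frac1\pi\ln4>-\frac12$. If $m\le-1$, then $\phi_{e,P}<2\pi$ and
\eqref{eq:betasmall} would give $x_c<-\frac12$. Hence $m\ge0$ and $x_c>x_0$.

This holds for all three cuts. By (i), the rectangle $x_0<x_{e,P}<x_c$ then
meets none of the attached half strips, so it lies in $P$. There $w_e$ is
injective, which forces $s_e(x_c-x_0)\le2\pi$. Since $\ell_{e,P}>x_0$, we
conclude that $m=0$. \qed

\section{Proof of Corollary \ref{cor}}
Let $O_P$ be the circle orthogonal to the three circles that bound $P$, and let
$r_P$ be its radius. When the gaps close, $O_P$ becomes the circle through the
three points of contact, whose curvature is $\kappa_P$. The pore lies inside
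it; for a boundary pore this is because it touches at most half of $\Gamma$.
The assumptions keep $R\kappa_P$ and $R(\kappa_i+\kappa_j)$ between positive
constants. By smooth dependence on the distances,
$1/r_P=\kappa_P[1+O(\de/R)]$.

The circle $O_P$ passes through the zero and the pole of $w_e$. The chord that
joins them contains the cut, and has half length
\[
d_e=\frac{\sinh s_e}{\kappa_i+\kappa_j+\kappa_i\kappa_j\de_e}.
\]
The longer arc of $O_P$ is on the same side of the chord as $P$. It crosses the
third circle orthogonally, so $w_e$ maps it to the ray through the center of
the image of the third disk. Hence $\phi_{e,P}$ is the angle between the chord
and this arc:
\[
\phi_{e,P}=\pi-\arcsin\frac{d_e}{r_P}
=\pi-\frac{\kappa_P\,s_e}{\kappa_i+\kappa_j}\,[1+O(\de/R)].
\]
By \eqref{eq:s}, $s_e=\sqrt{2(\kappa_i+\kappa_j)\de_e}\,[1+O(\de_e/R)]$. This
gives \eqref{eq:H} and, with \eqref{eq:betasmall}, the expansion
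\eqref{eq:expand}. Since $\kappa_i+\kappa_j\le2/R$, we get
$\sigma_*\ge\pi\sqrt{R/\de}-O(1)$, and Theorem \ref{thm:main} gives the error
bound. \qed

\section{Proof of Proposition \ref{prop:sharp}}
Start with three equal disks tangent to each other and to $\Gamma$. Reduce
$R_1$ by $\de$, keeping $\cD_1$ tangent to $\Gamma$ and $\cD_3$. This opens a
gap of order $\de$ between $\cD_1$ and $\cD_2$. Then reduce all radii by
$\mu\de$ without moving the centers, with $\mu>0$ small and fixed. By
\eqref{eq:expand}, $\sigma_*=\sigma_{\{1,2\}}\to\infty$ as $\de\to0$, and the
other conductances lie between $2\sigma_*$ and $C\sigma_*$. Put
$\ep=e^{-\pi\sigma_*}$, so that $\ep_\Gamma\le\ep^2$.

Let $a_1$ and $b_1$ be the first coefficients in \eqref{eq:rect} for the gap
$\{1,2\}$, on the side of the boundary layer and of the interior pore
respectively. Their squares are $O(W^\flat)$. We expand \eqref{eq:rect} in
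$e^{-\pi\lambda_e}$ and use Lemma \ref{lem:layer}. This shows that $\form$ is
the minimum of
\[
W^\flat-2\pi e^{2\pi x_0}\ep\,a_1b_1+O(\ep^2)\,W^\flat .
\]
Let $a(\psi)$ and $b(\psi)$ be the values of $a_1$ and $b_1$ at the minimizer
of $W^\flat$; they are linear in $\psi$. Completing the square, and using
section \ref{sect:estimate}, we obtain
\begin{equation}\label{eq:first}
\form=\cQ(\psi)-2\pi e^{2\pi x_0}\ep\,a(\psi)b(\psi)+O(\ep^2)\,\cQ(\psi).
\end{equation}

Let $\chi_i(t)$ be the smaller of $1$ and the distance from $t$ to the
complement of $(t_{i-1},t_i)$. The matrix $\Psi_j(\chi_i)$ is the identity up to
$O(1/\sigma_*)$. Taking $\bU=0$ in \eqref{eq:net}, and using
$\omega\coth\omega\le1+\omega^2/3$, we also have
$\cQ(\psi)\le\int(\psi^2+\frac13\psi'^2)\,dt$. We choose two potentials.

First, let $\psi_1=\max(0,1-|t-t_1|)-\sum\mu_i\chi_i$, with
$\mu_i=O(1/\sigma_*)$ chosen so that $\bpsi(\psi_1)=0$. Then
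$\cQ(\psi_1)\le C$. The minimizer has $\bU=0$ and vanishes in the interior
pore, so $b(\psi_1)=0$. Its expansion at $t_1+\ii$ gives
$a(\psi_1)=r_\alpha(\sB\psi_1)(t_1)\ge c$.

Second, let $\psi_2$ be the combination of the $\chi_i$ for which the minimizer
in \eqref{eq:net} is $\bU=(0,0,1)$. The conductances are comparable, so its
coefficients are bounded and $\cQ(\psi_2)\le C\sigma_*$. The minimizer of
$W^\flat$ has the same $\bU$ up to $O(\ep^2)$. In the interior pore, with
$e=\{1,2\}$, it is thus the harmonic measure of $(1,\infty)$ up to $O(\ep^2)$.
Hence $b(\psi_2)=e^{-\pi x_0}/\pi+O(\ep^2)$.

By \eqref{eq:first}, the symmetric bilinear form associated with
$\form-\cQ(\psi)$ has modulus at least $c\ep-C\ep^2\sqrt{\sigma_*}$ at
$(\psi_1,\psi_2)$. Since $\bpsi(\psi_1)=0$, this value does not change when
$\cQ$ is replaced by $\cQ'$. By polarization, the hypothesis bounds it by
\[
\eta\,\langle\psi_1,\Lambda\psi_1\rangle^{1/2}
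\langle\psi_2,\Lambda\psi_2\rangle^{1/2}\le C\eta\sqrt{\sigma_*}.
\]
The proposition follows. \qed

\section{Proof of Proposition \ref{prop:mode}}
Take $L=1$. In the stated limit $kR\to\pi$. In \eqref{eq:BGW} all the $\Psi_i$
are equal, so the network term vanishes. We have
${\rm Li}_{1/2}(e^{-\mu})=\sqrt{\pi/\mu}+\zeta(1/2)+O(\mu)$. As $\de\to0$, each
of the $k$ terms in the sum therefore tends to
$2\pi kR+\zeta(1/2)\sqrt{\pi kR}$. This gives the limit
$\pi+2\pi^2+\pi\zeta(1/2)=18.29\ldots$

For the upper bound, first fill the ring with one central disk at distance
$\de$ from the others. This packing is triangulated, and Corollary \ref{cor}
applies for fixed large $k$ as $\de\to0$. Take all $U_i=1$ and put
$\varphi=1-\cos k\theta$. Lemmas \ref{lem:exact} and \ref{lem:layer} give a
function on $\widehat\cB$, equal to $\psi$ on $\Gamma$ and to $1$ on the other
boundary, with Dirichlet integral at most
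$[1+o(1)]\int\varphi\,\sA\varphi\,dt$. Apply \eqref{eq:rect} with $b_n=0$ to the
rectangles $x_0\le x_{e,P_i}\le\ell_{e,P_i}$, $e=\{i,i+1\}$, whose lengths tend
to infinity. At the cost of another factor $1+o(1)$, this makes the function
equal to $1$ on the cuts $\{i,i+1\}$. Extended by $1$ inside the polygon, it is
admissible in \eqref{eq:var} for every filling of the ring. Thus
\[
\form\le[1+o(1)]\int_0^T\Big[\varphi^2+\frac13\Big(\frac{d\varphi}{dt}\Big)^2
\Big]dt .
\]

By symmetry, $\Gamma_i$ is the arc $|\theta-2\pi i/k|\le\pi/k$. On it
$dt=[1+o(1)]\,d\tilde t$. The measure $d\tilde t-dx$ is nonnegative and has
mass $2h(0)+o(1)$. Since $\varphi^2\le4$,
\[
\frac\form k\le[1+o(1)]\left\{\int_{\Gamma_i}\Big[\varphi^2+\frac13
\Big(\frac{d\varphi}{dx}\Big)^2\Big]dx+8h(0)\right\}.
\]
For $\nu=0$, equation \eqref{eq:wronskian} and Legendre's relation give the
classical formula $q=16\exp[-\pi F(1-z)/F(z)]$. At $z=1/2$ this shows that
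$h(0)\to1-\frac1\pi\ln16$ as $\de\to0$.

On the arc centered at $\theta=0$, formula \eqref{eq:poisson} shows that
\[
\frac{d\theta}{dx}\to\frac{2(1-R)}R\sin^2\frac\theta2
\]
uniformly, and that $dx/d\theta\le C/\theta^2$. So the integral converges as
$\de\to0$. Put $\theta=\pi u/k$ and let $k\to\infty$, so that $dx\to2\,du/u^2$.
The bound becomes
\[
4\int_0^1\frac{(1-\cos\pi u)^2}{u^2}\,du+\frac{\pi^2}3\int_0^1u^2\sin^2\pi u\,du
+8\Big(1-\frac{\ln16}\pi\Big).
\]
In terms of the sine integral, the first term is
$8\pi\,{\rm Si}(\pi)-4\pi\,{\rm Si}(2\pi)-16<12.73$. The second is
$\pi^2/18-1/12<0.47$, and the third is less than $0.94$. Their sum is less than
$14.2$. \qed

\begin{thebibliography}{99}
\bibitem{BK} L. Berlyand and A. Kolpakov, \emph{Network approximation in the
limit of small interparticle distance of the effective properties of a
high-contrast random dispersed composite}, Arch. Ration. Mech. Anal. 159
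(2001), 179--227.

\bibitem{BN} L. Berlyand and A. Novikov, \emph{Error of the network
approximation for densely packed composites with irregular geometry}, SIAM J.
Math. Anal. 34 (2002), 385--408.

\bibitem{BBP} L. Borcea, J. G. Berryman and G. C. Papanicolaou, \emph{Matching
pursuit for imaging high-contrast conductivity}, Inverse Problems 15 (1999),
811--849.

\bibitem{BGW} L. Borcea, Y. Gorb and Y. Wang, \emph{Asymptotic approximation of
the Dirichlet to Neumann map of high contrast conductive media},
arXiv:1307.4002 (2013). We refer to the arXiv text.

\bibitem{BP} L. Borcea and G. C. Papanicolaou, \emph{Network approximation for
transport properties of high contrast materials}, SIAM J. Appl. Math. 58
(1998), 501--539.

\bibitem{BMMS} P. Buser, E. Makover, B. Muetzel and R. Silhol, \emph{Energy
distribution of harmonic 1-forms and Jacobians of Riemann surfaces with a short
closed geodesic}, arXiv:1810.05259.

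\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic
equations from composites}, arXiv:2604.03584.

\bibitem{Firat} A. H. F{\i}rat, \emph{Hyperbolic three-string vertex},
arXiv:2102.03936.

\bibitem{GG} D. G\'erard-Varet and A. Girodroux-Lavigne, \emph{Homogenization of
stiff inclusions through network approximation}, arXiv:2106.06299.

\bibitem{GMNS} S. Gluzman, V. Mityushev, W. Nawalaniec and G. Starushenko,
\emph{Effective conductivity and critical properties of a hexagonal array of
superconducting cylinders}, arXiv:1508.05068.

\bibitem{Grieser} D. Grieser, \emph{Spectra of graph neighborhoods and
scattering}, Proc. London Math. Soc. 97 (2008), 718--752.

\bibitem{HJ} L. Hadasz and Z. Jask\'olski, \emph{Classical Liouville action on
the sphere with three hyperbolic singularities}, Nuclear Phys. B 694 (2004),
493--508.

\bibitem{IY} T. Ichikawa and M. Yoshida, \emph{A family of Schottky groups
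arising from the hypergeometric equation}, arXiv:math/0409009.

\bibitem{Keller} J. B. Keller, \emph{Conductivity of a medium containing a dense
array of perfectly conducting spheres or cylinders or nonconducting cylinders},
J. Appl. Phys. 34 (1963), 991--993.

\bibitem{LX} H. Li and L. Xu, \emph{Optimal estimates for the perfect
conductivity problem with inclusions close to the boundary}, arXiv:1705.04459.

\bibitem{MPM} R. C. McPhedran, L. Poladian and G. W. Milton, \emph{Asymptotic
studies of closely spaced, highly conducting cylinders}, Proc. Roy. Soc. London
A 415 (1988), 185--196.

\bibitem{DLMF} F. W. J. Olver et al., eds., \emph{NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem{Zhao} Z. Zhao, \emph{Asymptotics for the electric field when
$M$-convex inclusions are close to the matrix boundary}, arXiv:2002.09318.
\end{thebibliography}
\end{document}
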